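\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{questions}{Questions}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\bM}{\overline M}
\newcommand{\bS}{\overline S}
\newcommand{\br}{\overline\rho}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fil}{fil}

\begin{document}
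\title[Eichler integrals and the $p$-adic Shimura correspondence]{Half-integral weight Eichler integrals and the $p$-adic Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Rolen asked how half-integral weight Eichler integrals are related to the Shimura correspondence, and drew attention to the lack of a Bol operator in half-integral weight. We give $p$-adic answers in level one. Our main theorem says that, at every generic maximal ideal of the Hecke algebra, one Shimura lift is an integral isomorphism between $p$-depleted $p$-adic cusp forms of half-integral and of integral weight. There is no condition on slopes, classicality, or root numbers. Thus each such eigenform has a unique partner of weight $1/2$ and a unique partner of weight $3/2$, and we show that products of their coefficients are traces of CM values. In particular, a classical eigenform of half-integral weight $k$ has, for all but finitely many $p$, a canonical $p$-adic Eichler integral in the plus space of weight $2-k$. It is supported on the quadratic twists with root number $-1$.
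\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Eichler integral of a cusp form $f=\sum a_f(n)q^n$ of weight $2\kappa$ on $\operatorname{SL}_2(\Z)$ is the series $\widetilde f:=\sum a_f(n)n^{1-2\kappa}q^n$. It behaves like a form of weight $2-2\kappa$ because, by Bol's identity, the operator $D^{2\kappa-1}$ (where $D:=q\frac{d}{dq}$) carries weight $2-2\kappa$ to weight $2\kappa$. For a cusp form $g=\sum c_g(n)q^n$ of weight $k=\kappa+\frac12$, Bringmann and Rolen \cite{BR} proved that $\sum c_g(n)n^{1-k}q^n$ is a quantum modular form. They single out the search for a replacement for $D^{k-1}$ as a central problem, and they ask about the arithmetic of half-integral weight Eichler integrals and about the role of the Shimura correspondence.

There is a basic obstacle. Suppose that $g$ is an eigenform in Kohnen's plus space with Shimura lift $f$. Its coefficients are indexed by discriminants $d$ of sign $(-1)^\kappa$, and they are essentially square roots of the central values $L(f\otimes\chi_d,\kappa)$ \cite{KZ}. The plus space of weight $2-k$ is indexed by discriminants of the \emph{opposite} sign, for which the root number is $-1$. So a series in that space with Shimura lift $\widetilde f$ cannot come from rescaling the coefficients of $g$, and no classical modular form has this lift. We show that such a series exists as a $p$-adic modular form, and that it is unique. This is a special case of a Shimura correspondence for all $p$-adic modular forms.

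Throughout, $p\geq5$ is a prime, we identify $\mathbb C$ with $\overline\Q_p$, and $\cO$ is the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. For $\lambda\in\Z$, let $S_{2\lambda}$ denote the cusp forms on $\operatorname{SL}_2(\Z)$ with coefficients in $\cO$. Let $S_{\lambda+1/2}$ denote those on $\Gamma_0(4)$ which satisfy the plus condition, namely $c(n)=0$ unless $(-1)^\lambda n\equiv0,1\pmod 4$. Fix $\varepsilon\in\{\pm1\}$. For $h=\sum c_h(n)q^n$, set
\[
h^\flat:=\sum_{p\nmid n}c_h(n)q^n\ \text{ in weight }2\lambda,\qquad
h^\flat:=\sum_{\left(\frac{(-1)^\lambda n}{p}\right)=\varepsilon}c_h(n)q^n\ \text{ in weight }\lambda+\tfrac12 .
\]

\begin{defn}
The space $\cS_w$ consists of the $h\in q\cO[[q]]$ with $h=h^\flat$ which, for every $n$, are congruent modulo $p^n$ to an element of $S_{w+r}$ for some $r\in2(p-1)p^n\Z$.
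\end{defn}

Let $\cD_\lambda$ be the set of fundamental discriminants $d$ (we allow $d=1$) with $(-1)^\lambda d>0$ and $(\frac dp)=\varepsilon$. In weight $\lambda+\frac12$, the $d$-th Shimura lift is
\begin{equation}\label{shim}
\Sh_d(h):=\sum_{n\geq1}\ \sum_{a\mid n}\left(\frac da\right)a^{\lambda-1}c_h\left(\frac{|d|n^2}{a^2}\right)q^n .
\end{equation}
The normalized Hecke operators $t_\ell:=\ell^{1-\lambda}T_\ell$ in weight $2\lambda$ and $t_\ell:=\ell^{1-\lambda}T_{\ell^2}$ in weight $\lambda+\frac12$, for primes $\ell\neq p$, topologically generate one algebra $\T$ which acts on every $\cS_w$ (see Section 2.2). Each maximal ideal $\m\subset\T$ has a semisimple Galois representation $\br$ with $\operatorname{tr}\br(\mathrm{Frob}_\ell)\equiv t_\ell$, whose determinant is the mod $p$ cyclotomic character $\omega$. We call $\m$ \emph{generic} if $\br$ is absolutely irreducible over $\Q(\zeta_p)$ and its semisimplification on the inertia group at $p$ is not of the form $\psi\oplus\psi\omega$.

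\begin{theorem}\label{main}
Let $\m$ be generic. For every $\lambda\in\Z$ there is a $d\in\cD_\lambda$, depending on $\lambda$ only through its parity, such that $h\mapsto\Sh_d(h)^\flat$ is an isomorphism of $\T$-modules
\[
\cS_{\lambda+\frac12,\m}\ \longrightarrow\ \cS_{2\lambda,\m}.
\]
\end{theorem}

\noindent{\it Two remarks.}

\noindent 1) Since the isomorphism is integral, multiplicity one holds in $\cS_{\lambda+1/2,\m}$ modulo every power of $\varpi$, and every congruence between eigenforms in $\cS_{2\lambda,\m}$ descends to half-integral weight.

\smallskip\noindent 2) The ideal of a given eigenform in $S_{2\kappa}$ is generic for all but finitely many $p$, by the large image theorem of Serre and Swinnerton-Dyer. For the cusp form of weight $12$, every $p\geq17$ other than $23$ and $691$ is allowed. We do not assume that $\br$ is indecomposable at $p$.
\smallskip

As $D\colon\cS_w\to\cS_{w+2}$ is bijective, there are really just three spaces: $\cS_0$, $\cS_{1/2}$, and $\cS_{3/2}$. Our second result relates their coefficients. For $d\in\cD_0$, $e\in\cD_1$, and $\varphi\in\cS_0$, define
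\[
\Tr_{d,e}(\varphi)=\Tr_{e,d}(\varphi):=\frac1{\sqrt d}\sum_Q\frac{\chi(Q)}{w_Q}\,\varphi(\tau_Q)\in\cO .
\]
Here $Q$ runs over the classes of primitive positive definite binary quadratic forms of discriminant $de$, $\chi$ is the genus character attached to $d$ and $e$, and $w_Q$ is the order of the stabilizer of the root $\tau_Q$ in $\operatorname{PSL}_2(\Z)$. Since $(\frac{de}p)=1$, the CM point $\tau_Q$ is ordinary, so $\varphi$ has a value there. The following is a $p$-adic counterpart of the Katok--Sarnak formula for Maass forms \cite{KS}.

\begin{theorem}\label{factor}
Let $\varphi=q+\cdots\in\cS_0$ be any eigenform. There are $h_0\in\cS_{1/2}$ and $h_1\in\cS_{3/2}$ in the eigenspaces belonging to $\varphi$ such that
\[
\Tr_{d,e}(\varphi)=c_{h_0}(d)\,c_{h_1}(|e|)\qquad\text{for all }d\in\cD_0,\ e\in\cD_1 .
\]
If the maximal ideal of $\varphi$ is generic, then $h_0$ and $h_1$ are nonzero modulo $\varpi$ and generate these eigenspaces.
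\end{theorem}

For classical forms we obtain the promised Eichler integral and Bol operator.

\begin{corollary}\label{eichler}
Let $k=\kappa+\frac12$, let $g\in S_k$ be an eigenform with generic maximal ideal $\m$, and let $f\in S_{2\kappa}$ be the corresponding normalized eigenform. Take $d_0\in\cD_\kappa$ and $e_0\in\cD_{1-\kappa}$ as in Theorem \ref{main}.
\begin{enumerate}
\item Up to a unit, there is exactly one $\widehat g\in\cS_{2-k}$, nonzero modulo $\varpi$, such that $\Sh_e(\widehat g)^\flat$ is a multiple of $\widetilde f^{\,\flat}$ for every $e\in\cD_{1-\kappa}$. For some $C\neq0$ and all $d\in\cD_\kappa$, $e\in\cD_{1-\kappa}$, we have
\[
c_g(|d|)\,c_{\widehat g}(|e|)=C\,|d/e|^{\lfloor\kappa/2\rfloor}\Tr_{d,e}\big(D^{\kappa-1}\widetilde f^{\,\flat}\big).
\]
\item There is an isomorphism of $\T$-modules $\mathfrak D\colon\cS_{2-k,\m}\to\cS_{k,\m}$ with $\Sh_{d_0}(\mathfrak Dh)^\flat=D^{2\kappa-1}\Sh_{e_0}(h)^\flat$. It maps $\widehat g$ to a multiple of $g^\flat$.
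\item We have $L(f\otimes\chi_{d_0},\kappa)\neq0$. Thus one discriminant of each sign serves for all eigenforms of all weights which belong to $\m$.
\end{enumerate}
\end{corollary}

\begin{remark}
By work of Bertolini, Darmon, and Prasanna \cite{BDP}, and under the hypotheses made there, traces like those in (1) are $p$-adic Abel--Jacobi images of Heegner cycles, up to Euler factors. So $\widehat g$ plays for root number $-1$ the role that $g$ plays for root number $+1$. We do not use this interpretation.
\end{remark}

The Shimura and Shintani lifts were interpolated in ordinary families by Hida \cite{Hida2} and Stevens \cite{Stevens}, and in finite slope families by Park \cite{Park} and Ramsey \cite{Ramsey}. Dummigan \cite{Dummigan} gave conditions under which a congruence between two classical eigenforms descends to half-integral weight. These results do not give an isomorphism of the full $p$-adic spaces, or the forms of the missing sign. A link between $p$-adic half-integral weight forms and central derivatives was conjectured by Jochnowitz \cite{Joch}, and Darmon and Tornar\'ia \cite{DT} found logarithms of Heegner points in the derivative of an ordinary family. Over $\mathbb C$, Bringmann, Guerzhoy, and Kane \cite{BGK2} defined a fractional derivative by conjugating $D^{2\kappa-1}$ by lifts, and $\mathfrak D$ is modeled on theirs. Our iteration of the $U$-operator is borrowed from the $p$-adic theory of mock modular forms \cite{GKO,BGK1,Griffin}.

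In Section 2 we collect background and reduce everything to two propositions. The first says that a $p$-adic version of Zagier's lift \cite{Zagier,DJ} inverts the Shimura lift up to an element of $\T$, and is proved in Section 3. The second says that this element can be chosen to be a unit. We prove it in Section 4 and then deduce the results above. Section 5 lists some open problems.

\section{Preliminaries}

\subsection{Weakly holomorphic modular forms}
Let $M_w^!\supset S_w$ be the weakly holomorphic forms over $\cO$, with the plus condition if $w\notin\Z$. A bar denotes reduction modulo $\varpi$. On Laurent series, $U$ and $V$ replace $c(n)$ by $c(pn)$ and $c(n/p)$. For any prime $\ell$, the operator $t_\ell$ replaces $c(n)$ by
\[
\ell^{1-\lambda}c(\ell n)+\ell^\lambda c\left(\tfrac n\ell\right),\quad\text{resp.}\quad
\ell^{1-\lambda}c(\ell^2n)+\left(\tfrac{(-1)^\lambda n}{\ell}\right)c(n)+\ell^\lambda c\left(\tfrac n{\ell^2}\right),
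\]
in weight $2\lambda$, resp.\ $\lambda+\frac12$ (for $n$ satisfying the plus condition). These operators commute with $D$ and $\Sh_d$. Put $\cH:=\cO[t_\ell:\ell\neq p]$. For $X$ of weight $2-w$ and $Y\in q\cO[[q]]$ of weight $w$, let $\langle X,Y\rangle$ be the constant term of $XY$. It depends only on the principal part of $X$, and each $t_\ell$ is self-adjoint for it. We use three known results.

\smallskip\noindent(A) (Kohnen \cite{Kohnen1}) For $\kappa\geq2$, $\Sh_d$ maps $S_{\kappa+1/2}$ to $S_{2\kappa}$ for each fundamental $d$ of sign $(-1)^\kappa$, and these spaces are isomorphic Hecke modules after inverting $p$.

\smallskip\noindent(B) (Duke--Jenkins \cite[\S2]{DJ}) For every $w$ there is an integer $n_w$ such that $M_w^!$ has a basis of forms $q^n+O(q^{n_w+1})$ with integer coefficients, where $n\leq n_w$ runs over all admissible exponents. Hence a form whose terms of index $\leq0$ vanish modulo $\varpi^n$ is congruent modulo $\varpi^n$ to a cusp form.

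\smallskip\noindent(C) (Borcherds \cite{Borcherds}) For $w>2$, a principal part of weight $2-w$ belongs to an element of $M^!_{2-w}$, necessarily unique, if and only if it is orthogonal to $S_w$. By (B), this holds over $\cO$ and over $\F$.

\subsection{$p$-adic modular forms}
If $h\in M_w^!$, then $Dh-\frac w{12}E_2h$ lies in $M^!_{w+2}$, where $E_2$ is replaced by $4E_2(4\tau)$ in half-integral weight. Moreover, $E_2$ is a $p$-adic modular form \cite{Serre}, and $E_{p-1}\equiv1\pmod p$. The map $\flat$ is a limit of polynomials in $D$, and so is $D^{-1}$ on its image. It follows that $S_w^\flat\subset\cS_w$ and that $D\colon\cS_w\to\cS_{w+2}$ is bijective. Note also that $\cS_w$ is closed and saturated in $\cO[[q]]$.

For $h$ of weight $\lambda+\frac12$ and $d\in\cD_\lambda$, we normalize the Shimura lift to have weight zero:
\[
s_d(h):=|d|^{-\lfloor\lambda/2\rfloor}D^{-\lambda}\Sh_d(h)^\flat=|d|^{-\lfloor\lambda/2\rfloor}c_h(|d|)\,q+\cdots .
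\]
Then $s_d(Dh)=s_d(h)=s_d(h^\flat)$, and $s_d$ maps $\cS_{\lambda+1/2}$ to $\cS_0$ by (A). Formula \eqref{shim} is triangular. Therefore, over $\cO$ or any $\cO/\varpi^n$, a power series $h=h^\flat$ satisfying the plus condition is determined by the $s_d(h)$, and these can be any series supported on indices prime to $p$.

Each $\cS_0/\varpi^n$ is a union of finite $\cH$-modules $Y$. We define $\T$ as the inverse limit of the rings $\cH/\operatorname{Ann}(Y)$. Every coefficient of $\varphi\in\cS_0$ is the first coefficient of $t\varphi$ for a suitable $t\in\cH$. So the first coefficient identifies $\cH/\operatorname{Ann}(Y)$ with the dual of $Y$, and hence
\begin{equation}\label{dual}
\T\cong\operatorname{Hom}_\cO(\cS_0,\cO).
\end{equation}
A finite $\cH$-submodule of $\cS_{\lambda+1/2}/\varpi^n$ embeds into a finite sum of copies of $\cS_0/\varpi^n$ by the maps $s_d$. Thus $\T$ acts on every $\cS_w$. Being profinite, $\T$ is the product of its localizations.

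We call a classical cusp form \emph{non-ordinary} if the Hecke operator at $p$ acts on it topologically nilpotently.

\begin{lemma}\label{dense}
Let $\kappa\equiv\lambda\pmod2$ vary, and let $f\in S_{2\kappa}$ and $g\in S_{\kappa+1/2}$ run over non-ordinary forms. Then the series $D^{\lambda-\kappa}f^\flat$ are dense in $\cS_{2\lambda}$, and the series $D^{(\lambda-\kappa)/2}g^\flat$ are dense in $\cS_{\lambda+1/2}$.
\end{lemma}

\begin{proof}
Let $h\in\cS_w$ be congruent modulo $p^n$ to $g\in S_{w+r}$, with $r$ as in the definition. After multiplying by a power of $E_{p-1}$ or $E_{p-1}(4\tau)$, we may take $r$ large. The Hecke operator at $p$ is then congruent to $U$ or $U^2$, and so it kills $g$ modulo $p^n$. Hence the ordinary part of $g$ is divisible by $p^n$. Finally, $D^{-r/2}g^\flat\equiv g^\flat\equiv h$.
\end{proof}

\subsection{Modular forms modulo $p$}
We have $\bM^!_w\subset\bM^!_{w+p-1}$. The filtration $\fil(h)$ of a nonzero $h\in\bM_w^!$ is the least weight in $w+(p-1)\Z$ in which $h$ occurs.

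\begin{lemma}\label{filt}
We have $\fil(Dh)\leq\fil(h)+p+1$, with equality if and only if $p\nmid2\fil(h)$. If $Dh=0$, then $h=Vh_0$ for a form $h_0$ with $p\fil(h_0)=\fil(h)$.
\end{lemma}

\begin{proof}
For holomorphic forms of integral weight this is due to Katz \cite{Katz2}. It extends to all weakly holomorphic forms on $\Gamma_0(4)$ after multiplying by powers of $\theta^p$ and $\eta^{24p}$, since these are units and commute with $D$. It remains to see that a form $h$ of weight $\lambda+\frac12$ on $\Gamma_0(4)$ which satisfies the plus condition modulo $\varpi$ is congruent to an element of $M^!_{\lambda+1/2}$.

By \cite[Proposition 2]{Kohnen1}, the plus space is the $\alpha$-eigenspace of $h\mapsto h|U_4W_4$. This operator is diagonalizable with eigenvalues $\alpha=\pm2^\lambda$ and $-\alpha/2$. Kohnen derives the eigenvalue equation from the plus condition by applying $W_4$ to the identity $h|U_4=\frac12\left(h(\frac{\tau+1}4)+h(\frac{\tau-1}4)\right)$. By the $q$-expansion principle, $W_4$ preserves congruences between forms of $2$-power level, so the derivation is valid modulo $\varpi$. Now apply the projection to the plus space, which is $p$-integral since $p\geq5$.
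\end{proof}

The next lemma adapts an argument of Kiming and Olsson \cite{KO}.

\begin{lemma}\label{class}
Let $h$ be a form of half-integral weight modulo $\varpi$ such that $Dh$ has no principal part. If $x:=\fil(h)$ lies in $(-\frac p2,0)\cup[\frac52,\frac p2)\cup(\frac p2,p)$, then $h^\flat\neq0$.
\end{lemma}

\begin{proof}
If $h^\flat=0$, then $D^{(p+1)/2}h=\pm Dh$. We show that the left side has the larger filtration. Let $1\leq j\leq p-1$ satisfy $p\mid2(x+j)$. Then $\fil(D^ih)=x+i(p+1)$ for $i\leq j$. In the first and third ranges we have $j\geq\frac{p+1}2$, and we are done.

In the middle range, $j=\frac p2-x\leq\frac{p-5}2$, and
\[
\fil(D^{j+1}h)=p\left(j+\tfrac32\right)+1-s(p-1)
\]
with $s\geq1$. By (B), $D^{j+1}h$ is a nonzero cusp form, so this number is positive. Hence $s\leq\frac{p-1}2$. The number is congruent to $1+s$ modulo $p$, so the filtration rises by $p+1$ in each of the next $\frac{p-3}2$ steps. Therefore
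\[
\fil(D^{(p+1)/2}h)-\fil(Dh)=\left(\tfrac{p+1}2-s\right)(p-1)>0.\qedhere
\]
\end{proof}

\subsection{Traces and the Zagier lift}
A $p$-adic modular function is a uniform limit of quotients $F/E_{p-1}^r$ with $F\in M^!_{r(p-1)}$. Such functions have integral values at ordinary CM points, so $\Tr_{d,e}$ is defined on them and respects congruences. The operator $V$ divides an elliptic curve by its canonical subgroup. On our CM points this is the action of a prime ideal above $p$, whose genus character is $\varepsilon$. Hence
\begin{equation}\label{frob}
\Tr_{d,e}(V\varphi)=\varepsilon\Tr_{d,e}(\varphi)
\end{equation}
(compare \cite{Edix2}). By \eqref{dual}, there is a unique $P_{d,e}=P_{e,d}\in\T$ with
\[
P_{d,e}\,\varphi=\Tr_{d,e}(\varphi)\,q+\cdots\qquad(\varphi\in\cS_0).
\]
For $e\in\cD_{1-\lambda}$ and $\varphi\in\cS_0$, let $Z_e\varphi=(Z_e\varphi)^\flat$ be the formal series of weight $\lambda+\frac12$ with $s_d(Z_e\varphi)=P_{d,e}\varphi$ for all $d\in\cD_\lambda$. Our results rest on the following two statements.

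\begin{proposition}\label{inverse}
The map $Z_e$ sends $\cS_0$ into $\cS_{\lambda+1/2}$, and $Z_e\circ s_d=P_{d,e}$ on $\cS_{\lambda+1/2}$.
\end{proposition}

\begin{proposition}\label{unit}
If $\m$ is generic, then $P_{d,e}\notin\m$ for some $d\in\cD_0$ and $e\in\cD_1$.
\end{proposition}

Applying $s_{d'}$ to the identity in Proposition \ref{inverse}, and then composing with $Z_{e'}$, we obtain
\begin{equation}\label{rankone}
P_{d',e}\,s_d=P_{d,e}\,s_{d'}\qquad\text{and}\qquad P_{d',e}P_{d,e'}=P_{d,e}P_{d',e'} .
\end{equation}

\section{Proof of Proposition \ref{inverse}}

Let $\kappa\geq2$, $k:=\kappa+\frac12$, $m:=\lfloor\kappa/2\rfloor$, and $d\in\cD_\kappa$. For a principal part $\pi$ of weight $2-2\kappa$, define a principal part $\z_d\pi$ of weight $2-k$ by requiring $\langle\z_d\pi,Y\rangle=\langle\pi,\Sh_dY\rangle$ for all formal series $Y$ of weight $k$. Suppose that $H\in M^!_{2-2\kappa}$ has principal part $\pi$. Duke and Jenkins \cite[Theorem 1]{DJ} proved that the form $\z_dH\in M^!_{2-k}$ with principal part $\z_d\pi$ satisfies
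\begin{equation}\label{dj}
c_{\z_dH}(|e|)=\pm|d/e|^m\Tr_{d,e}(D^{\kappa-1}H)\qquad(e\in\cD_{1-\kappa}),
\end{equation}
where the sign depends only on $\kappa$. Their formula has the Maass raising operator in place of $D$, but the two derivatives agree at ordinary CM points by a theorem of Katz \cite{Katz1}. Comparing principal parts shows that $\z_d$ commutes with every $t_\ell$.

Put $T:=p^{\kappa-1}t_p$. In weights $2\kappa$ and $k$ this is the usual Hecke operator. In weights $2-2\kappa$ and $2-k$ it equals
\begin{equation}\label{Tp}
V+p^{2\kappa-1}U,\qquad\text{resp.}\qquad V^2+p^{\kappa-1}\chi_p+p^{2\kappa-1}U^2,
\end{equation}
where $\chi_p$ multiplies $c(n)$ by $\big(\frac{(-1)^{1-\kappa}n}p\big)$.

\begin{lemma}\label{transfer}
Let $A(X)\in\cO[[X]]$ have coefficients tending to zero, let $H\in M^!_{2-2\kappa}$, and put $G:=A(U)H$. If $G^\flat$ has no principal part, then $y:=D^{\kappa-1}G^\flat$ lies in $\cS_0$, and for all $e\in\cD_{1-\kappa}$,
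\[
s_e\Big((1-\varepsilon p^{\kappa-1}U^2)A(U^2)\,\z_dH\Big)=\pm|d|^mP_{d,e}\,y .
\]
\end{lemma}

\begin{proof}
Modulo $p^n$, the operator $U$ is a Hecke operator in large weights. So $G^\flat$ is congruent to a weakly holomorphic form, and by (B) to a cusp form. Thus $y\in\cS_0$.

Let $L(H)$ denote the right side of \eqref{dj}, and let $L'$ denote the coefficient of $q^{|e|}$. We claim that $L(U^jH)=L'(U^{2j}\z_dH)$ for all $H$ and all $j\geq0$. The case $j=0$ is \eqref{dj}. By \eqref{frob} we have $L\circ V=\varepsilon p^{\kappa-1}L$, while clearly $L'\circ(V^2+p^{\kappa-1}\chi_p)=\varepsilon p^{\kappa-1}L'$. Applying the case $j=0$ to $TH$ and using \eqref{Tp} therefore gives the case $j=1$. For $j\geq1$ we have
\[
U^jT=U^{j-1}+p^{2\kappa-1}U^{j+1},\qquad\text{resp.}\qquad U^{2j}T=U^{2j-2}+p^{2\kappa-1}U^{2j+2},
\]
and the claim follows by induction. Since $G^\flat=G-VUG$, we get
\[
L(G^\flat)=L(G)-\varepsilon p^{\kappa-1}L(UG)=L'\big((1-\varepsilon p^{\kappa-1}U^2)A(U^2)\z_dH\big).
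\]
This is the desired identity for the first coefficient. Replacing $H$ by $tH$ for $t\in\cH$ gives the other coefficients.
\end{proof}

We next evaluate the traces of classical non-ordinary eigenforms.

\begin{lemma}\label{gkz}
Let $f\in S_{2\kappa}$ be a normalized non-ordinary eigenform, let $g\in S_k$ correspond to it, and put $\varphi:=D^{-\kappa}f^\flat$. For each $e\in\cD_{1-\kappa}$ there is a constant $b(e)$ with
\[
\Tr_{d,e}(\varphi)=b(e)\,|d|^{-m}c_g(|d|)\qquad\text{for all }d\in\cD_\kappa .
\]
\end{lemma}

\begin{proof}
Write $Tf=af$ and $t_\ell f=\lambda_\ell f$. Choose $\Pi\in\cH$ acting on $S_{2\kappa}$ as a nonzero multiple of the projection to $f$, and put $\pi:=\Pi q^{-1}$. By (C), there are $H,H_\ell\in M^!_{2-2\kappa}$ with principal parts $(T-a)\pi$ and $(t_\ell-\lambda_\ell)\pi$, and they satisfy $(t_\ell-\lambda_\ell)H=(T-a)H_\ell$. Let $R(X):=1-aX+p^{2\kappa-1}X^2$. By \eqref{Tp},
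\begin{equation}\label{RV}
T-a=R(U)V,\qquad\text{resp.}\qquad T-a=R(U^2)(V^2+p^{\kappa-1}\chi_p).
\end{equation}
Since $a$ is not a unit, the coefficients of $1/R$ tend to zero, and we may set $G:=R(U)^{-1}H$. By \eqref{RV}, $G$ has principal part $V\pi$, and $(t_\ell-\lambda_\ell)G=VH_\ell$. So $G^\flat$ is an eigenform without principal part, which means that $G^\flat=\gamma\widetilde f^{\,\flat}$ for a constant $\gamma$.

We claim that $\gamma\neq0$. Otherwise $G=VF$, where $F$ has principal part $\pi$ and satisfies $(T-a)F=H$ and $(t_\ell-\lambda_\ell)F=H_\ell$. The holomorphic part $\mathcal F^+$ of the harmonic Maass form with principal part $\pi$ satisfies the same equations. Hence $D^{2\kappa-1}(F-\mathcal F^+)$ is a multiple of $f$. As $D^{2\kappa-1}\mathcal F^+$ is weakly holomorphic \cite{BOR}, so is $D^{2\kappa-1}F$.

Moreover, $F=UR(U)^{-1}H$ is overconvergent, with a pole at the cusp. Indeed, each $U^jH$ is weakly holomorphic of level $p$, and it is holomorphic at $\infty$ for large $j$. On a Banach space of overconvergent forms, $U$ is compact with integral eigenvalues, so the series $R(U)^{-1}$ converges there.

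Now pass to a fine modular curve of level prime to $p$. By \cite[\S4]{Coleman}, $F$ lifts to a section $F_1$ of $\operatorname{Sym}^{2\kappa-2}H^1_{\mathrm{dR}}$ such that $\nabla F_1$ is a constant multiple of the differential attached to $D^{2\kappa-1}F$. On each supersingular residue disc this differential is holomorphic, and the connection $\nabla$ has a basis of horizontal sections. So the differential has a primitive on the disc, and on the boundary annulus this primitive differs from $F_1$ by a horizontal section. Thus $F$ extends over all supersingular discs. By rigid GAGA it is weakly holomorphic. This contradicts (C), because $\langle\pi,f\rangle\neq0$, and the claim follows.

Finally, suppose that $\sum_dx_dc_g(|d|)=0$ is a finite linear relation. Then $\sum x_d\z_d\pi$ is orthogonal to $S_k$, so it is the principal part of some $K\in M^!_{2-k}$, and $\sum x_d\z_dH=(T-a)K$. By \eqref{RV},
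\[
(1-\varepsilon p^{\kappa-1}U^2)R(U^2)^{-1}\sum x_d\z_dH=V^2K+p^{\kappa-1}(\chi_p-\varepsilon)K .
\]
The right side is killed by $\flat$. Lemma \ref{transfer}, with $y=\gamma\varphi$, now gives $\sum x_d|d|^m\Tr_{d,e}(\varphi)=0$. Since the relation was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
In the notation of Lemma \ref{gkz}, let $\kappa\equiv\lambda\pmod2$ and $h:=D^{(\lambda-\kappa)/2}g^\flat$. Then $s_d(h)=|d|^{-m}c_g(|d|)\varphi$, so the lemma says that $Z_e\varphi=b(e)h$. Consequently
\[
Z_es_d(h)=b(e)|d|^{-m}c_g(|d|)\,h=P_{d,e}\,h .
\]
After extending scalars, non-ordinary forms are linear combinations of non-ordinary eigenforms. Both assertions therefore follow from Lemma \ref{dense}, since $\cS_{\lambda+1/2}$ is closed and saturated.
\end{proof}

\section{Proof of Proposition \ref{unit} and of the main results}

Fix a generic $\m$, which we also view as an ideal of $\cH$, and let $\lambda_\ell\in\F$ be the image of $t_\ell$. We use the theorems of Deligne and Fontaine on the restriction of $\br$ to a decomposition group $G_p$ (see \cite[\S2]{Edix1}). In our normalization they read as follows. For an ordinary eigenform of weight $2\mu$, there is a $G_p$-stable line on which inertia acts by $\omega^\mu$. For a non-ordinary eigenform of weight $2\mu\leq p+1$, inertia acts by the two characters
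\begin{equation}\label{fontaine}
\omega_2^{1+(p-1)x},\qquad x\in\{\mu,1-\mu\}\subset\Z/(p+1)\Z,
\end{equation}
where $\omega_2$ is a fundamental character of level two. Twisting by $\omega^{(p-1)/2}$ adds $\frac{p+1}2$ to $x$.

\subsection{Multiplicity one in low weight}

\begin{lemma}\label{weights}
There is a $\kappa$ and an eigenform in $\bS_{2\kappa}$ belonging to $\m$ whose $T$-eigenvalue $a$ satisfies one of the following:
\[
\mathrm{(O)}\quad a\neq0,\ \ 2\leq\kappa\leq p-2,\ \ 2\kappa\neq p\pm1;\qquad\quad
\mathrm{(S)}\quad a=0,\ \ 12\leq2\kappa\leq p-9 .
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 3.4]{Edix1}, a twist of $\br$ by a power of $\omega$ comes from an eigenform of weight $2\mu\leq p+1$. Comparing determinants, its $t_\ell$-eigenvalues are $\lambda_\ell$ or $(\frac\ell p)\lambda_\ell$. If it is ordinary, then $2\mu\neq p\pm1$ by genericity, and multiplication by $E_{p-1}$ interchanges the two possibilities. If it is not, then its theta cycle contains an eigenform of weight $p+3-2\mu$ \cite[Proposition 3.3]{Edix1}, which realizes the other possibility. Both weights are then at least $12$.
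\end{proof}

We fix this $\kappa$ and again put $k=\kappa+\frac12$. The next proof follows Diamond's approach to multiplicity one \cite{Diamond}. We use Brochard's theorem \cite[Theorem 1.1]{Brochard}: if $A\to B$ is a local map of Artin local rings and the embedding dimension of $B$ is at most that of $A$, then every $B$-module which is flat over $A$ is flat over $B$.

\begin{lemma}\label{low}
There is a $d_0\in\cD_\kappa$ such that $\Sh_{d_0}\colon\bS_{k,\m}\to\bS_{2\kappa,\m}$ is bijective.
\end{lemma}

\begin{proof}
By (A), the two spaces have the same dimension. It suffices to show that the eigenspace $\bS_k[\m]$ is one-dimensional. Indeed, a generator $g$ has filtration $k$, so $g^\flat\neq0$ by Lemma \ref{class}. Then some $\Sh_{d_0}$ is injective on $\bS_k[\m]$, and hence on $\bS_{k,\m}$.

Let $N$ be a product of $r$ distinct primes $\ell\equiv1\pmod p$ at which $\br(\mathrm{Frob}_\ell)$ has distinct eigenvalues $\alpha_\ell,\beta_\ell$. Let $\Delta$ be the maximal $p$-quotient of $(\Z/N\Z)^\times$, and let $\Gamma$ be the kernel of $\Gamma_0(N)\to\Delta$. Consider the $\cO$-algebra generated on $S_{2\kappa}(\Gamma)$ by the diamond operators, the $T_\ell$ for $\ell\nmid2pN$, and the $U_\ell$ for $\ell\mid N$. Let $\mathfrak n$ be its maximal ideal determined by $\m$ and the $\alpha_\ell$. Let $B$ be its localization at $\mathfrak n$ modulo $\varpi$, and put $Y:=\bS_{2\kappa}(\Gamma)_{\mathfrak n}$.

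The operator $T_2$ lies in $B$ by Chebotarev's theorem. Since $2\kappa$ is even and less than $2p$, the operator $D$ is injective on $Y$. So the first coefficient identifies $B$ with the dual of $Y$, and in particular $T\in B$. In case (O) the space $Y$ is therefore ordinary, and if $2\kappa>p$ it equals its analogue in weight $2\kappa-(p-1)\geq4$. We are thus always in the Fontaine--Laffaille range. By the Taylor--Wiles construction (\cite{TW}, and \cite[\S3]{DFG} in higher weight), we may choose $N$ so that $B$ has embedding dimension at most $r$.

Let $S_k(\Gamma)$ be the cuspidal plus space on $\Gamma_0(4)\cap\Gamma$. For odd $d$, the Shimura lifts map it to $S_{2\kappa}(\Gamma)$ and square the character \cite{LZ}. They are jointly injective, because a form in the plus space is determined by its coefficients of odd index. Hence $B$ acts on $X:=\bS_k(\Gamma)_{\mathfrak n}$. As $|\Delta|$ is odd, the action of $\F[\Delta]$ on $X$ factors through $B$.

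We check that $X$ is free over $\F[\Delta]$. After division by $\theta^{2k}$, the cusp forms of weight $k$ on $\Gamma_0(4)\cap\Gamma$ form the Riemann--Roch space of a cuspidal divisor pulled back from $X_0(4N)$. Since $k>2$, that divisor has larger degree than a canonical divisor. The covering is \'etale over $\cO$ with group $\Delta$, so this space is free over $\cO[\Delta]$ \cite{Nakajima}. The plus space is a direct summand, because Kohnen's projection is $p$-integral and commutes with $\Delta$.

By Brochard's theorem, the dual of $X$ is free over $B$. Thus $X\cong Y^n$ for some $n$, and $X^\Delta\cong(Y^\Delta)^n$. By freeness over $\cO[\Delta]$ and by Kohnen's isomorphism in odd square-free level \cite{Kohnen2},
\[
\dim X^\Delta=\operatorname{rank}S_k(\Gamma_0(N))_{\mathfrak n}=\operatorname{rank}S_{2\kappa}(\Gamma_0(N))_{\mathfrak n}\leq\dim Y^\Delta .
\]
So $n\leq1$ and $\dim X[\mathfrak n]\leq1$.

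Finally, $\prod_{\ell\mid N}(U_{\ell^2}-\beta_\ell)$ maps $\bS_k[\m]$ to $X[\mathfrak n]$, and each factor is injective. To see this, suppose that $U_{\ell^2}g=\beta_\ell g$ and $T_{\ell^2}g=(\alpha_\ell+\beta_\ell)g$. Then $\big(\alpha_\ell-(\frac{(-1)^\kappa n}\ell)\big)c_g(n)=0$ whenever $\ell^2\nmid n$. Since $\alpha_\ell\beta_\ell=1$ and $\alpha_\ell\neq\beta_\ell$, we have $\alpha_\ell\neq0,\pm1$, and so $g=0$.
\end{proof}

\subsection{Eichler integrals modulo $p$}
In this subsection we work modulo $\varpi$, where the operators \eqref{Tp} become $V$ and $V^2$. Choose a principal part $\pi$ such that $\langle\pi,\cdot\rangle$ is a nonzero Hecke eigenfunctional on $\bS_{2\kappa}$ with eigenvalues $\lambda_\ell$ and $a$. Write $\z:=\z_{d_0}$. By Lemma \ref{low},
\begin{equation}\label{obstruct}
\z\pi\ \text{ is not orthogonal to }\bS_k .
\end{equation}
By (C), there are $H,H_\ell\in\bM^!_{2-2\kappa}$ with principal parts $(V-a)\pi$ and $(t_\ell-\lambda_\ell)\pi$. They satisfy
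\begin{equation}\label{cocycle}
(t_\ell-\lambda_\ell)H=(1-aU)VH_\ell,\qquad(t_\ell-\lambda_\ell)\z H=(1-aU^2)V^2\z H_\ell .
\end{equation}

\begin{proof}[Proof of Proposition \ref{unit} in case {\rm(S)}]
Suppose that $P_{d_0,e}\in\m$ for all $e$. By \eqref{cocycle}, $\m$ kills $D^{\kappa-1}H^\flat$. Lemma \ref{transfer} then gives $(\z H)^\flat=0$, as the principal part of $\z H$ is $V^2\z\pi$. By Lemma \ref{class}, $\fil(\z H)\neq2-k$, so $\fil(\z H)\leq2-k-(p-1)$. Then $D\z H$ is a cusp form of weight $4-k<0$, and hence it vanishes.

By Lemma \ref{filt}, $\z H=VK$, where $\fil(K)$ is negative and congruent to $2-k+\frac{p-1}2$ modulo $p-1$. The latter number lies between $0$ and $p-1$, so $\fil(K)\leq2-k-\frac{p-1}2$. Therefore $DK$ is a cusp form of weight $\mu+\frac12$, where $\mu:=\frac{p+5}2-\kappa$. By \eqref{cocycle}, it has $t_\ell$-eigenvalues $(\frac\ell p)\lambda_\ell$.

If $DK\neq0$, one of its Shimura lifts is a nonzero form of weight $2\mu\leq p+1$ with these eigenvalues. By \eqref{fontaine}, $\mu-\frac{p+1}2=2-\kappa$ is then congruent to $\kappa$ or $1-\kappa$ modulo $p+1$, which is impossible in case (S). So $DK=0$ and $K=VF$, where $\fil(F)$ is negative and congruent to $2-k$ modulo $p-1$. Hence $F\in\bM^!_{2-k}$. Its principal part is $\z\pi$, which contradicts \eqref{obstruct}.
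\end{proof}

From now on we assume (O). Put $\kappa':=p-\kappa$ and $k':=\kappa'+\frac12$. Then
\[
\bM^!_{2-2\kappa}\subset\bM^!_{2\kappa'}\qquad\text{and}\qquad\bM^!_{2-k}\subset\bM^!_{k'},
\]
and $U$, resp.\ $U^2$, acts on the larger space as the Hecke operator at $p$. These operators reduce the order of a pole, so they act locally finitely. We write $X^\ord:=\lim U^{n!}X$. The ordinary part of $\bM^!_{2\kappa'}$ is a finite module of holomorphic forms. Let $W$ be its localization at $\m$. It consists of cusp forms, since $\br$ is irreducible. After applying a suitable $t\in1+\m$ to $\pi$, $H$, and the $H_\ell$, we may assume that $(VH_\ell)^\ord\in W$ for all $\ell$.

\begin{lemma}\label{ordinary}
There is a $y\in\cS_0/\varpi$ with $\m y\subset D^{-\kappa'}W^\flat$ for which no $g\in\bS_{k'}$ satisfies $s_e(g)=P_{d_0,e}\,y$ for all $e\in\cD_{\kappa'}$.
\end{lemma}

\begin{proof}
Define
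\[
G:=\sum_{j\geq0}a^jU^j(H-H^\ord),\qquad K:=\sum_{j\geq0}a^jU^{2j}\big(\z H-(\z H)^\ord\big)\in\bM^!_{k'} .
\]
The sums are finite, and the principal parts are $V\pi$ and $V^2\z\pi$. Put $y:=D^{\kappa-1}G^\flat$. By \eqref{cocycle},
\[
(t_\ell-\lambda_\ell)G=VH_\ell-(VH_\ell)^\ord .
\]
Since $\kappa-1\equiv-\kappa'\pmod{p-1}$, this gives $\m y\subset D^{-\kappa'}W^\flat$.

There is a single polynomial $A$ with $G=A(U)H$ and $K=A(U^2)\z H$. By Lemma \ref{transfer}, $s_e(K)=uP_{d_0,e}y$ with $u\in\F^\times$ independent of $e$. (The maps $s_e$ in weights $2-k$ and $k'$ differ by the sign $(\frac{|e|}p)$, which is constant on $\cD_{\kappa'}$.) If $g$ were as in the statement, then $(K-ug)^\flat=0$. On the other hand, for $h\in\bS_k$ we have
\[
\langle K-ug,h\rangle=\langle\z\pi,U^2h\rangle=a\langle\z\pi,h\rangle .
\]
By \eqref{obstruct}, $K-ug\notin\bM^!_{2-k}$, so its filtration is $k'$. This contradicts Lemma \ref{class}.
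\end{proof}

If $W=0$, then $\m y=0$. Taking $g=0$ in Lemma \ref{ordinary} shows that some $P_{d_0,e}$ lies outside $\m$, which proves Proposition \ref{unit} in this case.

\subsection{The split case}
It remains to treat $W\neq0$. Then $\kappa'$ also satisfies (O), and $W=\bS_{2\kappa',\m}$, because $T$ lies in the local Hecke algebra as in the proof of Lemma \ref{low}. The situation is now symmetric in $\kappa$ and $\kappa'$. Let $e_0\in\cD_{\kappa'}$ be given by Lemma \ref{low} for $\kappa'$. The restriction of $\br$ to $G_p$ splits as $\chi_1\oplus\chi_2$, where inertia acts by $\omega^\kappa$ and $\omega^{\kappa'}$.

Two Hida families now pass through $\m$, and we play them against each other. For $\mu\geq\kappa$ with $\mu\equiv\kappa\pmod{p-1}$, let $S^\ord_{2\mu}$ and $S^\ord_{\mu+1/2}$ be the images of $S_{2\mu,\m}$ and $S_{\mu+1/2,\m}$ under $X\mapsto X^\ord$. Let $I\subset\T_\m$ be the common annihilator of the spaces $(S^\ord_{2\mu})^\flat$. Define $J$ in the same way with $\kappa'$ in place of $\kappa$.

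\begin{lemma}\label{ideals}
The ring $\T_\m/I$ is Hida's Hecke algebra $\mathbf h$ of the first family. The ideals $I$ and $J$ are principal, and $I\cap J=IJ\neq0$.
\end{lemma}

\begin{proof}
As $\br$ is absolutely irreducible, $\T_\m$ is Noetherian and carries a deformation $\rho$ of $\br$ with $\operatorname{tr}\rho(\mathrm{Frob}_\ell)=t_\ell$ and cyclotomic determinant. Choose $\sigma\in G_p$ with $\chi_1(\sigma)\neq\chi_2(\sigma)$, and a basis in which $\rho(\sigma)$ is diagonal. Let $I_0,J_0\subset\m$ be the ideals generated by the lower left and by the upper right entries of $\rho(G_p)$. The duals of $I_0/\m I_0$ and $J_0/\m J_0$ embed into the groups $H^1(G_p,(\chi_2/\chi_1)^{\pm1})$. These are one-dimensional, since $\chi_2/\chi_1\neq1,\omega^{\pm1}$. So $I_0$ and $J_0$ are principal.

Modulo $I_0$, a twist of $\rho$ has an unramified quotient on $G_p$. The universal ring for such ordinary deformations is $\mathbf h$, by \cite[Theorem 3.3]{Wiles} and \cite{TW}. This gives a surjection $\mathbf h\to\T_\m/I_0$. The action on ordinary eigenforms gives an inverse. Hence $I_0=I$ and $\T_\m/I=\mathbf h$. Likewise $J_0=J$.

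The ring $\mathbf h$ is reduced. Ghate and Vatsal \cite{GV} proved that a Hida family whose residual representation is $p$-distinguished and absolutely irreducible over $\Q(\zeta_p)$ splits on $G_p$ only if it has complex multiplication. In level one the CM field would be $\Q(\sqrt{-p})\subset\Q(\zeta_p)$, which genericity excludes. So a generator of $J$ is not a zero divisor in $\mathbf h$, and therefore $I\cap J=IJ$.

By Lemma \ref{dense}, some classical non-ordinary eigenform belongs to $\m$. Its $p$-adic representation is irreducible on $G_p$, so neither $I$ nor $J$ vanishes at this eigenform. Thus $IJ\neq0$.
\end{proof}

\begin{lemma}\label{tau}
For each $d\in\cD_\kappa$ there is a $\tau_d\in\T_\m$ such that $s_d=\tau_ds_{d_0}$ on $\bS_{k,\m}$ and
\[
P_{d,e}-\tau_dP_{d_0,e}\in I\qquad\text{for all }e\in\cD_{\kappa'} .
\]
\end{lemma}

\begin{proof}
We use Hida theory \cite[Chapter 7]{Hida1} and the construction of half-integral weight families in \cite{Hida2}. By Hida's theorem and (A), the modules $S^\ord_{2\mu}$ and $S^\ord_{\mu+1/2}$ have a common rank which is independent of $\mu$. Multiplying by powers of $E_{p-1}$, we see that they reduce to $\bS_{2\kappa,\m}$ and $\bS_{k,\m}$. For the same reason, the ordinary $\m$-part of any $p$-adic cusp form in the plus space of weight $\mu+\frac12$ lies in $S^\ord_{\mu+1/2}$.

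Multiply a basis of $S_{k,\m}$ by the $p$-adic Eisenstein series $E^*_{\mu-\kappa}(4\tau)$ with constant term $1$, and take ordinary $\m$-parts. This gives series over the Iwasawa algebra $\Lambda$ which specialize to a basis of each $S^\ord_{\mu+1/2}$. Apply \eqref{shim} to them, omitting the terms with $p\mid a$ so that $U^2$ corresponds to $U$. We obtain elements of Hida's free $\Lambda$-module $\mathbf S$ of ordinary cusp forms belonging to $\m$. For $d=d_0$ they form a basis, by Lemma \ref{low} and Nakayama's lemma.

So there is an endomorphism of $\mathbf S$ which takes the lifts for $d_0$ to the lifts for $d$. It commutes with the Hecke operators, because it does so in each weight. By the duality between $\mathbf S$ and $\mathbf h$, it lies in $\mathbf h=\T_\m/I$. Let $\tau_d$ represent it. Then $s_d=\tau_ds_{d_0}$ on every $S^\ord_{\mu+1/2}$. By \eqref{rankone}, $P_{d,e}-\tau_dP_{d_0,e}$ kills $s_{d_0}(S^\ord_{\mu+1/2})=D^{-\mu}(S^\ord_{2\mu})^\flat$, and so it lies in $I$.
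\end{proof}

By symmetry, there are elements $\tau_e$ for $e\in\cD_{\kappa'}$ with the same properties relative to $e_0$ and $J$.

\begin{proof}[Proof of Proposition \ref{unit} when $W\neq0$]
Suppose that $z:=P_{d_0,e_0}\in\m$. Put
\[
b_e:=P_{d_0,e}-\tau_ez\in J,\qquad c_d:=P_{d,e_0}-\tau_dz\in I .
\]
We first show that some $b_e$ generates $J$. Otherwise every $b_e$ lies in $\m J$. This ideal kills the form $y$ of Lemma \ref{ordinary}, because $J$ kills $W^\flat$. Moreover $zy\in D^{-\kappa'}W^\flat$, so Lemma \ref{low} gives a $g\in\bS_{k',\m}$ with $s_{e_0}(g)=zy$. Then $s_e(g)=\tau_ezy=P_{d_0,e}y$ for all $e$, contrary to Lemma \ref{ordinary}.

Thus $J=(b_e)$ for some $e$, and by symmetry $I=(c_d)$ for some $d$. By Lemmas \ref{tau} and \ref{ideals}, the element
\[
v:=P_{d,e}-\tau_dP_{d_0,e}-\tau_eP_{d,e_0}+\tau_d\tau_ez
\]
lies in $I\cap J=(b_ec_d)$. By \eqref{rankone} we have $zP_{d,e}=P_{d,e_0}P_{d_0,e}$, which says that $zv=b_ec_d$. Hence $b_ec_d\in\m\,b_ec_d$, and so $b_ec_d=0$. This contradicts $IJ\neq0$.
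\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{unit}, there are $d\in\cD_\lambda$ and $e\in\cD_{1-\lambda}$, depending only on $\m$ and the parity of $\lambda$, such that $P_{d,e}$ is a unit in $\T_\m$. By Proposition \ref{inverse}, the map $s_d\colon\cS_{\lambda+1/2,\m}\to\cS_{0,\m}$ has the inverse $P_{d,e}^{-1}Z_e$. The map in the theorem is a unit multiple of $D^\lambda s_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
If all traces of $\varphi$ vanish, take $h_0=h_1=0$. Otherwise choose $d_1\in\cD_0$ and $e_1\in\cD_1$ so that $u:=\Tr_{d_1,e_1}(\varphi)$ has minimal valuation. Put $h_0:=u^{-1}Z_{e_1}\varphi$ and $h_1:=Z_{d_1}\varphi$. These series are integral, and by Proposition \ref{inverse} they are eigenforms in $\cS_{1/2}$ and $\cS_{3/2}$. By \eqref{rankone},
\[
c_{h_0}(d)\,c_{h_1}(|e|)=u^{-1}\Tr_{d,e_1}(\varphi)\Tr_{d_1,e}(\varphi)=\Tr_{d,e}(\varphi).
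\]
In the generic case $u$ is a unit, by Proposition \ref{unit}. So $h_0$ and $h_1$ are nonzero modulo $\varpi$, and they generate the eigenspaces by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eichler}]
We first note that $g^\flat\neq0$. Otherwise, by \cite[Theorem 3.1]{BO}, the eigenvalue of $g$ at $p$ would be $\pm(p^\kappa+p^{\kappa-1})$, contrary to Deligne's bound.

Apply Theorem \ref{factor} to $\varphi:=D^{-\kappa}f^\flat=D^{\kappa-1}\widetilde f^{\,\flat}$, and let $m=\lfloor\kappa/2\rfloor$. Then $D^{-m}g^\flat$ is a nonzero multiple of one of the forms $h_0,h_1$. We define $\widehat g$ by applying $D^{-m}$ to the other one. A form of weight $2-k$ has all its lifts proportional to $\widetilde f^{\,\flat}$ exactly when it lies in the eigenspace of $\varphi$. This proves (1).

For (2), we define $\mathfrak D$ by the stated formula, which is possible by Theorem \ref{main}. It preserves eigenspaces, and these have rank one. Finally, Theorem \ref{main} shows that $\Sh_{d_0}(g)^\flat=c_g(|d_0|)f^\flat$ is nonzero. Part (3) now follows from the Kohnen--Zagier formula \cite{KZ}.
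\end{proof}

\section{Questions and outlook}

Our results are limited to level one and, apart from the factorization in Theorem \ref{factor}, to generic maximal ideals. They also say nothing new about the values of complex Eichler integrals at rational numbers. The following problems seem natural.

\begin{questions}\
\begin{enumerate}
\item By Proposition \ref{inverse}, the conclusion of Theorem \ref{main} holds at any $\m$ which does not contain all the $P_{d,e}$. Which Eisenstein or otherwise non-generic ideals have this property?
\item In higher level, does every member of a Waldspurger packet away from $p$ and $\infty$ occur exactly once among $p$-adic forms, regardless of the global sign condition?
\item Does $c_{\widehat g}(|e|)$ vanish exactly when $L'(f\otimes\chi_e,\kappa)$ does?
\item The quantum modular form attached to $g$ in \cite{BR} is supported on the twists with root number $+1$. Is there a complex object with quantum modular properties which corresponds to $\widehat g$?
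\end{enumerate}
\end{questions}

\end{document}
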